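\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\whp}{\emph{whp}}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\title{The largest regular induced subgraph of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Sudakov and Wormald showed that a largest induced regular subgraph of $G(n,1/2)$ has about $n^{2/3}$ vertices. We determine the limiting distribution of its order. It equals $\gamma n^{2/3}-\frac13\gamma^2n^{1/3}-\frac29\log n$, where $\gamma=(2e^2/\pi)^{1/3}$, plus a fluctuation of constant order with an explicit law. We also prove that in $G(n,p)$ the order is asymptotic to $\big(e^2n^2/(2\pi p(1-p))\big)^{1/3}$ whenever $np(1-p)\to\infty$.
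\end{abstract}

\section{Introduction}

Let $\reg(G)$ be the largest order of an induced regular subgraph of $G$. Erd\H{o}s, Fajtlowicz and Staton (see \cite{Er}) asked how small $\reg(G)$ can be when $G$ has $n$ vertices. Ramsey's theorem gives a lower bound of order $\log n$, and their conjecture that the truth is of larger order remains open. An upper bound $n^{1/2+o(1)}$ of Bollob\'as was sharpened by Alon, Krivelevich and Sudakov \cite{AKS}, and recently to $(\sqrt{2e}+o(1))\sqrt n$ by Dyson and McKay \cite{DM}.

The question for a typical graph was taken up by Krivelevich, Sudakov and Wormald \cite{KSW}. As usual, \whp\ means with probability tending to 1 as $n\to\infty$. They proved that \whp\ $\reg(G(n,1/2))\le 2n^{2/3}$, and that any prescribed order $o(n^{2/3})$ is reached \whp. To our knowledge neither bound has been improved. We close the gap by finding the asymptotic distribution. Put $\gamma=(2e^2/\pi)^{1/3}=1.6755\ldots$ and
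$$
\kappa=\gamma n^{2/3}-\frac{\gamma^2}{3}n^{1/3}-\frac13\log\big(2\pi\gamma n^{2/3}\big)+\frac{\gamma^3}{18},
\qquad
\eta_j=\sum_{d\in\mathbb Z:\ dj\text{ even}}e^{-(d-(j-1)/2)^2}.
$$
Thus $\eta_j$ is about $1.772$ for even $j$, $1.037$ for $j\equiv1\pmod 4$, and $0.736$ for $j\equiv 3\pmod 4$.

\begin{theorem}\label{half}
Uniformly over integers $k$,
$$
\pr\big[\reg(G(n,1/2))<k\big]=\exp\Big(-\sqrt{2e}\,\sum_{j\ge k}\eta_j\,e^{-3(j-\kappa)/2}\Big)+o(1).
$$
\end{theorem}

So $\reg(G(n,1/2))-\kappa$ is bounded in probability. In contrast with the clique number, however, no set of a bounded number of values is hit \whp. Our second result gives the first-order term at every density for which the expected degrees of the graph and of its complement grow.

\begin{theorem}\label{all}
If $np(1-p)\to\infty$, then \whp
$$
\reg(G(n,p))=(1+o(1))\left(\frac{e^2n^2}{2\pi p(1-p)}\right)^{1/3}.
$$
\end{theorem}

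Theorem \ref{half} comes from a Poisson approximation, which holds down to density $n^{-1/4}$ and fails below it. Let $\Lambda_k$ be the expected number of induced regular subgraphs of $G(n,p)$ with at least $k$ vertices.

\begin{theorem}\label{poisson}
(i) If $p(1-p)n^{1/4}\to\infty$, then $\pr[\reg(G(n,p))<k]=e^{-\Lambda_k}+o(1)$ uniformly in $k$.

(ii) If $np(1-p)\to\infty$, $p(1-p)n^{1/4}\to0$ and $\Lambda_k=O(1)$, then \whp\ $\reg(G(n,p))<k$.
\end{theorem}

As in \cite{KSW}, the main issue is how much the graph on $i$ of $k$ vertices influences the probability that all $k$ span a regular graph. There the influence is shown to be negligible for $i=o(\sqrt k)$, just short of the typical overlap of two sets of the extremal size. McKay \cite{McK} later gave more general subgraph formulae for dense graphs with given degrees. We prove an averaged statement for $i=o(k^{2/3})$ that also allows the density to decay. Below density $n^{-1/4}$ the Poisson picture fails, and Theorem \ref{all} needs two further arguments. One applies the spread lemma to the vertices of a large host graph. The other, for the sparsest graphs, is a second moment argument with signed weights.

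Section 2 collects the tools and proves the upper bound in Theorem \ref{all}. Theorems \ref{half} and \ref{poisson} are proved in Section 3, and the lower bound in Theorem \ref{all} in Section 4. Both sections use a key lemma whose proof is in Section 5. We end with some remarks.

\section{Notation, tools and the upper bound}

Logarithms are natural, $(x)_s=x(x-1)\cdots(x-s+1)$, and $f\asymp g$ means $f=\Theta(g)$. The positive constants $c,C$ may change from line to line and may depend on parameters declared fixed. By complementation we assume $p\le1/2$, and always $np\to\infty$. Put
$$
q=1-p,\qquad \theta_k=\sqrt{2\pi pqk},\qquad k_0=\big(e^2n^2/(2\pi pq)\big)^{1/3}.
$$
Then $en/(k\theta_k)=(k_0/k)^{3/2}$, $pk_0\asymp(np)^{2/3}$ and $n/k_0\asymp(np)^{1/3}$.

The following is a special case of a formula proved by McKay and Wormald \cite{MW1,MW2} in the dense and sparse ranges, and by Liebenau and Wormald \cite{LW} in between.

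\begin{theorem}\label{count}
Let $d_1,\dots,d_k$ have even sum and average $\bar d=\lambda(k-1)$. Suppose either that they are all equal and $1\le\bar d\le k-2$, or that they differ by at most one and $\min(\bar d,k-\bar d)\to\infty$. As $k\to\infty$, the number of graphs with these degrees is asymptotic to
$$
\sqrt2\,e^{1/4}\big(\lambda^\lambda(1-\lambda)^{1-\lambda}\big)^{\binom k2}\prod_{j=1}^k\binom{k-1}{d_j}.
$$
\end{theorem}

Let $P_{k,d}$ be the probability that $G(k,p)$ is $d$-regular, where $dk$ is even. Write $\Delta=d-p(k-1)$ and $\lambda=d/(k-1)$. Define $\beta(N,y)=\binom Ny(y/N)^y(1-y/N)^{N-y}$, using the gamma function for real $y$. Theorem \ref{count} gives
\begin{equation}\label{Pkd}
P_{k,d}\sim\sqrt2\,e^{1/4}\beta(k-1,d)^k\exp\Big(-\tbinom k2\Big(\lambda\log\tfrac\lambda p+(1-\lambda)\log\tfrac{1-\lambda}q\Big)\Big).
\end{equation}
If $pk\to\infty$ and $|\Delta|\le pk/2$, then $\log(\theta_k\beta(k-1,d))=O((1+|\Delta|)/(pk))$ by Stirling's formula, and the last factor is $\exp(-\Theta(\Delta^2/p))$. Hence
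\begin{equation}\label{Pbd}
-C(1+\Delta^2)/p\le\log\big(\theta_k^kP_{k,d}\big)\le (C-c\Delta^2)/p .
\end{equation}

\begin{lemma}\label{first}
Fix $\eps>0$.

(i) $\Lambda_k\to0$ if $k\ge(1+\eps)k_0$, and $\Lambda_k\to\infty$ if $k\le(1-\eps)k_0$.

(ii) If $k\sim k_0$ and $\Lambda_k=O(1)$, there is a constant $K$ such that, for large $n$, the subgraphs with order at most $k+K/p$ and $|\Delta|\le K$ account for all but $\eps$ of $\Lambda_k$.
\end{lemma}

\proof
If $|\Delta|>pk/2$, then $P_{k,d}\le e^{-cpk^2}$ by Chernoff's bound for the number of edges. For $k\ge k_0/2$ we have $\log(en/k)=o(pk)$, so these pairs $(k,d)$ contribute $o(1)$ in total. Let $g(k)=\log\binom nk-k\log\theta_k$. Then $g(k)\le\frac32k\log(k_0/k)$, with equality up to $o(k)$ when $k\asymp k_0$. Every $k$ admits an even $d$ with $|\Delta|\le1$, and $1/p=o(k_0)$. So (i) follows from (\ref{Pbd}).

In (ii), the same choice of $d$ shows that $g(k)\le C/p$. For $j\ge k$ we have
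$$
g(j+1)-g(j)\le\tfrac32\log(k_0/j)-\tfrac32+o(1)\le-1 .
$$
Thus a pair $(j,d)$ covered by (\ref{Pbd}) contributes at most $\exp\big((C-c\Delta^2)/p-(j-k)\big)$. The sum of these bounds outside the stated range is small when $K$ is large.
\qed

Part (i) and Markov's inequality prove the upper bound in Theorem \ref{all}.

Call $(k,d)$ \emph{admissible} if $k\asymp k_0$, $dk$ is even and $\Delta=O(1)$. Writing $\theta=\theta_k$, we then have $d\to\infty$, $\theta\asymp\sqrt d\asymp n/k$ and $P_{k,d}=\theta^{-k}e^{o(k)}$. For a graph $H$ on $[s]$, $s\le k$, define
$$
L_s(H)=\pr\big[G(k,p)\text{ is $d$-regular}\,\big|\,\text{it induces $H$ on }[s]\big]\big/P_{k,d}.
$$
We regard $L_s$ as a random variable on $G(s,p)$. It has mean 1, and it is the conditional expectation of $L_{s'}$ for every $s'\ge s$. Let $\rho_j$ be the largest point probability of ${\rm Bin}(j,p)$, so that $\rho_j\le C/\sqrt{pj}$. The first part of the next lemma follows the exposure argument of \cite[Lemma 3.1]{KSW}.

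\begin{lemma}\label{large}
Let $(k,d)$ be admissible and put $m=\lfloor k/\sqrt{\log d}\rfloor$.

(i) If $j=k-s\ge1$, then $\|L_s\|_\infty\le(Ck/j)^{k/2}$.

(ii) If $\eps>0$ is fixed and $n_1=\lceil(1+\eps)k\theta/e\rceil$, then
$\sum_{s>m}\binom ks(k)_s\,n_1^{-s}\|L_s\|_\infty\le e^{-ck}$.
\end{lemma}

\proof
Each vertex of $[s]$ needs a prescribed number of neighbours among the other $j$ vertices. Expose these edges, and then expose the $j$ vertices one at a time. The conditional probability of regularity is at most $\rho_j^s\prod_{t<j}\rho_t\le(C/\sqrt{pj})^{k-1}$, which gives (i).

For (ii), first let $j=k-s\le k/\log^2d$. Then $\binom ks$ and $n_1^j/j!$ are both $e^{o(k)}$, and $\|L_s\|_\infty\le1/P_{k,d}$. The term is therefore at most $k!(\theta/n_1)^ke^{o(k)}=(1+\eps)^{-k}e^{o(k)}$. For larger $j$, part (i) bounds the term by
$$
2^k(k/n_1)^m(Ck/j)^{k/2}=\exp\big(O(k\log\log d)-\Omega(k\sqrt{\log d})\big).\eqno\Box
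$$

\section{The limiting distribution}

Small overlaps are controlled by the following key lemma, proved in Section 5.

\begin{lemma}\label{key}
Let $(k,d)$ be admissible.

(i) $\|L_s\|_\infty\le C^s$ for all $s\le k/10$.

(ii) Suppose that $ip\ge1$, $i=o(d)$ and $i=o(k^{2/3})$. Then $\ex|L_s-1|^r\to0$ for every fixed $r\ge 1$, uniformly in $s\le i$.
\end{lemma}

\begin{prop}\label{poi}
Suppose that $pn^{1/4}\to\infty$ and $k\sim k_0$, and fix $K$. Let $\mathcal K$ be any set of pairs $(k',d)$ with $k\le k'\le k+K/p$, $dk'$ even and $|\Delta|\le K$. Call a set $A$ a \emph{solution} if it spans a $d$-regular subgraph of $G(n,p)$ with $(|A|,d)\in\mathcal K$, and let $X$ count the solutions. If $\ex X\to\mu<\infty$, then $X$ converges in distribution to a Poisson variable with mean $\mu$.
\end{prop}

\proof
Fix $r$. We show that the expected number of $r$-tuples of distinct solutions tends to $\mu^r$. The hypothesis on $p$ says that $k^2/n=o(pk)$, and also that $k^2/n=o(k^{2/3})$. Since $pk^2/n\to\infty$, we can choose $i$ as in Lemma \ref{key}(ii) with $k^2/n=o(i)$. Put $\ell=k/\log^2n$. Call two sets $A,B$ \emph{far} if $|A\cap B|\le k/(20r)$, and \emph{close} if $|A\setminus B|$ and $|B\setminus A|$ are both at most $\ell$.

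\medskip
{\bf Case 1. All pairs are far.}
Fix $(k_a,d_a)\in\mathcal K$ for $a\le r$, and choose sets $A_a$ of size $k_a$ independently and uniformly. Let $I_a$ be the part of $A_a$ covered by the other sets. Given the graph on $\bigcup I_a$, the $r$ regularity events are independent. Their joint probability is therefore
$$
W\prod_aP_{k_a,d_a},\qquad\text{where}\quad W=\ex\prod_aL_{|I_a|}(G[I_a])
$$
and the $a$-th factor refers to $(k_a,d_a)$. Let $\Sigma=\sum|I_a|$. If $\Sigma\le i$, then all pairs are far, and $W=1+o(1)$ by Lemma \ref{key}(ii) and H\"older's inequality. For every far tuple, $W\le C^\Sigma$ by Lemma \ref{key}(i).

Now $\Sigma\le2\sum_a|A_a\cap\bigcup_{b<a}A_b|$, and given the earlier sets each summand is hypergeometric with mean $O(k^2/n)$. Hence $\ex(2C)^\Sigma\le e^{O(k^2/n)}$, and
$$
\ex[C^\Sigma;\Sigma>i]\le2^{-i}e^{O(k^2/n)}=o(1).
$$
So the far tuples contribute $(1+o(1))(\ex X)^r$.

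\medskip
{\bf Case 2. Some pair is neither far nor close.}
Condition on the graph inside a set $U$ of size $O(k)$. Consider solutions of a given type $(k',d)$ with $s$ vertices in $U$ and $j=k'-s$ outside. If $j>\ell$, then by Lemma \ref{large}(i) and $n\asymp k\theta$ their expected number is at most
$$
2^{|U|}\binom nj\,P_{k',d}\,(Ck'/j)^{k'/2}\le\theta^{-s}e^{O(k\log\log n)}.
$$
If $j\le\ell$, it is at most $2^{|U|}n^\ell=e^{O(k)}$.

Order the tuple so that it begins with the exceptional pair $A,B$, where $|B\setminus A|>\ell$. The set $A$ contributes $O(1)$. The set $B$ contributes $e^{-\Omega(k\log n)}$, since $s>k/(20r)$ and $\log\theta\asymp\log n$. Each further set contributes $e^{O(k\log\log n)}$. The total is $o(1)$.

\medskip
{\bf Case 3. Every pair is far or close, and some pair is close.}
Here closeness is an equivalence relation on the tuple. Let $j\ge1$ be the maximum of $|A\setminus B|$ over close ordered pairs, and fix a pair attaining it. Choose one representative from each class, including $B$. By Case 1 the expected number of possible tuples of representatives is $O(1)$. Given them, there are $n^{O(j)}$ choices for the other sets and their degrees.

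At least $k/2$ vertices of $A\cap B$ lie in no representative other than $B$. The pairs joining these vertices to $A\setminus B$ lie inside no representative. So $A$ has the required degrees with conditional probability at most $\rho_j^{k/2}$. Since $\rho_j\le e^{-c\min(pj,1)}$, this case contributes at most
$$
\sum_{1\le j\le\ell}n^{O(j)}e^{-ck\min(pj,1)}=o(1).\eqno\Box
$$

\noindent{\bf Proof of Theorem \ref{poisson}.}
(i) It suffices to treat a sequence $k=k(n)$ along which $\Lambda_k$ has a limit in $[0,\infty]$. If the limit is 0, use Markov's inequality. If it is finite and positive, then $k\sim k_0$ by Lemma \ref{first}(i). The claim then follows from Lemma \ref{first}(ii) and Proposition \ref{poi}, on letting $\eps\to0$.

Suppose that $\Lambda_k\to\infty$. We may assume $k\ge k_0/2$. Fix $M>0$, keep $p$ and $k$, and let $n'\le n$ be the least number of vertices for which $\Lambda_k\ge M$. Lemma \ref{first}(i) gives $n'>n/10$. Passing from $n'-1$ to $n'$ vertices multiplies the terms of order at most $2k_0$ by $1+o(1)$, and the remaining terms sum to $o(1)$. So $\Lambda_k\to M$ on $n'$ vertices, and
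$$
\pr[\reg(G(n,p))<k]\le\pr[\reg(G(n',p))<k]\to e^{-M}.
$$
As $M$ is arbitrary, (i) follows.

(ii) By Lemma \ref{first} we may assume $k\sim k_0$ and consider only solutions as in Proposition \ref{poi}. Let $\xi_{uv}$ be the indicator of the edge $uv$ minus $p$. Let $T=\sum\xi_{uv}\xi_{vw}$, summed over all paths $uvw$ in the complete graph. Then $\ex T=0$ and ${\rm Var}\,T\le n^3p^2$.

Condition on a $d$-regular graph on a set $A$ of size $k'$. The paths inside $A$ contribute
$$
\tfrac{k'}2\big(\Delta^2-dq^2-(k'-1-d)p^2\big)\sim-k^2p/2 .
$$
Those with exactly one edge inside $A$ contribute $\Delta\sum_{v\in A,w\notin A}\xi_{vw}$. So the conditional mean of $T$ is asymptotic to $-k^2p/2$, and its variance is $O(n^3p^2)$. The hypothesis on $p$ means that $n^3=o(k^4)$. Chebyshev's inequality now gives
$$
\pr[X>0]\le\pr[T<-k^2p/4]+\ex[X;T\ge-k^2p/4]=o(1)+o(\ex X)=o(1).\eqno\Box
$$

\noindent{\bf Proof of Theorem \ref{half}.}
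By monotonicity it suffices to treat $k=\kappa+O(1)$. For $p=1/2$ and $\Delta=O(1)$, Stirling's formula gives
$$
\beta(k-1,d)=(\pi(k-1)/2)^{-1/2}e^{-1/(4k)+O(k^{-2})} .
$$
So (\ref{Pkd}) becomes $P_{k,d}\sim\sqrt{2e}\,e^{-\Delta^2}\theta_k^{-k}$. Moreover $k_0=\gamma n^{2/3}$, and
$$
g(k)=\frac32k\log\frac{k_0}k-\frac12\log(2\pi k)-\frac{k^2}{2n}-\frac{k^3}{6n^2}+o(1).
$$
Substituting $k=k_0-k_0^2/(3n)+u$ with $u=O(\log n)$, we obtain
$$
g(k)=-\frac32u+\frac{\gamma^3}{12}-\frac12\log(2\pi k_0)+o(1)=-\frac32(k-\kappa)+o(1).
$$
The tail bounds in the proof of Lemma \ref{first} let us sum over orders and degrees. Thus $\Lambda_k\sim\sqrt{2e}\sum_{j\ge k}\eta_je^{-3(j-\kappa)/2}$, and Theorem \ref{poisson}(i) applies.
\qed

\section{A lower bound for all densities}

Fix a small $\eps>0$. Let $d=\lfloor(1-\eps)pk_0\rfloor$, and let $k$ be an even integer with $|k-d/p|\le1$. Then $(k,d)$ is admissible and $k\sim(1-\eps)k_0$. In this section a \emph{solution} is a $k$-set spanning a $d$-regular subgraph. To finish the proof of Theorem \ref{all} we show that a solution exists \whp. Take $m$ and $n_1$ as in Lemma \ref{large}, and note that $n_1\asymp n-n_1\asymp n$.

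\subsection{The case $np\ge\log^4n$}

We use the spread lemma of Frankston, Kahn, Narayanan and Park \cite[Theorem 1.6]{FKNP}, which builds on \cite{ALWZ}.

\begin{theorem}\label{spread}
Let $F$ be drawn uniformly from a multiset of subsets of $[N]$, each of size at most $k$. Suppose that $\pr[S\subseteq F]\le\sigma^{|S|}$ for all $S$. Then a uniformly random set of $C\sigma N\log k$ elements contains a member of the multiset with probability tending to 1 as $k\to\infty$. Here $C$ is an absolute constant.
\end{theorem}

Take a host graph $G=G(N,p)$, where $N$ is very large in terms of $n$ and $p$. For each $S$ with $|S|\le k$, condition on $G[S]$ and consider the proportion of $k$-sets containing $S$ that are solutions. Changing the edges at one vertex outside $S$ changes this proportion by $O_n(1/N)$. By Azuma's inequality and a union bound, with probability tending to 1 as $N\to\infty$ all these proportions are within $N^{-1/4}$ of their means. Fix such a $G$, and let $\mu$ be the uniform distribution on its solutions. Then
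\begin{equation}\label{mu}
\mu\{A:S\subseteq A\}\le2(k)_sN^{-s}\|L_s\|_\infty\qquad(|S|=s\le k).
\end{equation}

The first step uses the planting argument of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Let $W_1$ contain each vertex independently with probability $\zeta=n_1/N$, and independently let $A$ have law $\mu$. The law of $A\cup W_1$ has density
$$
Z(Y)=\zeta^{-k}\mu\{A':A'\subseteq Y\}
$$
with respect to the law of $W_1$. Hence $\pr[Z(A\cup W_1)\le1/k]\le1/k$. On the other hand, by (\ref{mu}) and Lemma \ref{large}(ii), the expected contribution to $Z(A\cup W_1)$ of the sets $A'$ with $|A'\cap A|>m$ is
$$
\sum_{s>m}\zeta^{-s}\,\ex\,\mu\{A':|A'\cap A|=s\}\le2e^{-ck}.
$$
So \whp\ some solution $A'\subseteq A\cup W_1$ has $|A'\cap A|\le m$.

It follows that \whp\ $W_1$ has the following property. For at least half of the solutions $A$ there is a set $F(A)\subseteq A$ of size at most $m$ such that $W_1\cup F(A)$ contains a solution. By (\ref{mu}) and Lemma \ref{key}(i), the multiset of these sets $F(A)$ satisfies the hypothesis of Theorem \ref{spread} with $\sigma=Ck/N$. Thus an independent random set $W_2$ of size $O(k\log k)$ contains one of them \whp.

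Since $n/k\asymp(np)^{1/3}\ge\log^{4/3}n$, we have $|W_2|=o(n)$. So \whp\ $W_1\cup W_2$ has at most $n$ vertices and contains a solution. This set is chosen independently of $G$. Padding it to $n$ vertices gives a copy of $G(n,p)$, as required.

\subsection{The case $np\le\log^4n$}

Let $G^*(n,p)$ be the multigraph in which the edge multiplicities are independent Poisson variables. The mean is $p_e=p$ for a pair $e$, and $p_e=p/2$ for a loop. A loop adds 2 to the degree. Conditioned on being simple, $G^*(n,p/q)$ is $G(n,p)$, and it is simple with probability $e^{-O(n^2p^2)}\ge e^{-\log^9n}$. Replacing $p$ by $p/q$ changes $k_0$ by a factor $1+o(1)$, and $m=n^{1-o(1)}$. So it is enough to prove the following.

\begin{prop}\label{sparse}
If $np\le2\log^4n$, then $G^*(n,p)$ has no solution with probability $O(e^{-m})$.
\end{prop}

In this subsection $P_{k,d}$ and $L_s$ refer to $G^*$. Conditioned on being $d$-regular, $G^*(k,p)$ is the configuration model, and
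$$
P_{k,d}=e^{-pk^2/2}p^{dk/2}(dk-1)!!/d!^k=\theta^{-k}e^{o(k)}.
$$
Lemma \ref{large} holds with the same proof, after first exposing the loops.

The idea is to multiply the indicator of each solution by a signed function of a disjoint set of $m$ vertices. This function is chosen to cancel the effect of the solution on all small subgraph counts. Dividing out subgraph counts is in the spirit of small subgraph conditioning \cite{RW}, but here the counts to be cancelled are far from bounded.

\medskip
{\bf Step 1. An algebra of Fourier coefficients.}
For each of the two Poisson laws fix a real orthonormal basis $\phi_0=1,\phi_1,\dots$ of its $L^2$ space. For a multigraph $F$ without isolated vertices, with $v(F)$ vertices and multiplicities $F_e$, put $\chi_F=\prod_e\phi_{F_e}(G^*_e)$. These functions form an orthonormal basis.

Consider complex functions on the isomorphism classes of such $F$, the empty multigraph included. Define
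$$
(a*b)(F)=\sum a(F_1)b(F_2),\qquad \|a\|^2=\sum_s\frac1{s!\,n_1^s}\sum_{V(F)=[s]}|a(F)|^2 ,
$$
where the first sum is over all ordered divisions of the components of $F$ into two possibly empty parts. This is a commutative algebra whose unit ${\bf 1}$ is the indicator of the empty multigraph. Write $a_s$ for the restriction of $a$ to multigraphs with $s$ vertices. If the sum defining each value of $a^1*\dots*a^r$ has at most $K$ nonzero terms, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|a^1*\dots*a^r\|\le\sqrt K\,\|a^1\|\cdots\|a^r\|.
\end{equation}
From now on let $a(F)=(k)_s\,\ex[L_s\chi_F]$ for $V(F)=[s]$, with $a(F)=0$ if $s>k$.

\begin{lemma}\label{signed}
If $b$ has finite norm and $b_s=0$ for $s>m$, then the probability that there is no solution is at most $\|a*b-{\bf 1}\|^2$.
\end{lemma}

\proof
Let $Y$ be the average, over all disjoint $A,B\subseteq[n]$ with $|A|=k$ and $|B|=m$, of
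$$
L_k(G^*[A])\sum_{V(F)\subseteq B}\frac{b(F)}{(m)_{v(F)}}\chi_F .
$$
If there is no solution, then $Y=0$. Given disjoint sets of sizes $s$ and $s'$ lie in $A$ and $B$ respectively with probability $(k)_s(m)_{s'}/(n)_{s+s'}$. Expanding $L_k$, we get
$$
Y=\sum_F\frac{(a*b)(F)}{(n)_{v(F)}}\chi_F .
$$
As $(n)_s\ge n_1^s$ for $s\le k+m$, Parseval's identity gives $\pr[Y=0]\le\ex|Y-1|^2\le\|a*b-{\bf 1}\|^2$.
\qed

{\bf Step 2. An integral representation.}
For a positive integer $N$, let $\omega_N$ be the complex measure $\frac{N!}{2\pi N^N}e^{Nx}x^{-N}d\varphi$ on the circle $x=e^{\im\varphi}$. It satisfies
$$
\int x^j\,d\omega_N=\frac{(N)_j}{N^j},\qquad |d\omega_N|\le C\sqrt N\,e^{-N|x-1|^2/2}\,d\varphi .
$$
For $y\in\mathbb C$ and a multigraph $H$ on $[s]$, set
$$
f_{s,y}(H)=\int\prod_{e=uv}(yx_ux_v)^{H_e}e^{-p_e(yx_ux_v-1)}\prod_{u=1}^sd\omega_d(x_u).
$$
For fixed $x$, the factors indexed by $e$ are independent with mean 1. So the coefficient $\hat f_y(F)=\ex[f_{v(F),y}\chi_F]$ is the product of its values on the components of $F$. Also
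$$
\ex\Big[f_{s,y}(H)\prod_e(1+z_e)^{H_e}\Big]=\sum_F\Big(\frac{py}{d^2}\Big)^{e(F)}\frac{\prod_u(d)_{\deg_F(u)}}{2^{{\rm loops}(F)}}\prod_e\frac{z_e^{F_e}}{F_e!},
$$
where this sum is over all multigraphs on $[s]$. In particular, $f_{s,y}$ is a polynomial in $y$ of degree at most $ds/2$.

For the configuration model, the generating function of the multigraph induced on $[s]$ is the same sum, with $(py/d^2)^{j}$ replaced by $1/((dk-1)(dk-3)\cdots(dk-2j+1))$. This last number is $\ex Q^{-j}$, where $Q$ is chi-squared with $dk+1$ degrees of freedom. Therefore
\begin{equation}\label{mix}
L_s=\ex_y f_{s,y},\qquad y=d^2/(pQ).
\end{equation}
Write $Q=(dk+1)e^{\tau/\sqrt d}$, so that $y=(1+O(1/k))e^{-\tau/\sqrt d}$. The density of $\tau$ is a constant of order $\sqrt k$ times $e^{-k\psi(\tau)}$, where
$$
\psi(\tau)=\frac{dk+1}{2k}\big(e^{\tau/\sqrt d}-1-\tau/\sqrt d\big).
$$

The function $w^{H_e}e^{-p_e(w-1)}$ has $L^2$ norm $e^{p_e|w-1|^2/2}$. Furthermore,
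$$
\frac12\sum_ep_e|yx_ux_v-1|^2\le ps^2|y-1|^2+\frac32ps\sum_u|x_u-1|^2 .
$$
For $s\le k/10$ we have $\frac32ps\le d/4$, so the bound on $|d\omega_d|$ gives
\begin{equation}\label{fnorm}
\|f_{s,y}\|_2\le C^s\exp(ps^2|y-1|^2)\qquad(s\le k/10).
\end{equation}

Define $\tilde a(F)=(k)_{v(F)}\ex_y[\hat f_y(F);|\tau|\le1]$ if $v(F)\le m$, and $\tilde a(F)=0$ otherwise. Put $\alpha=k/n_1\asymp d^{-1/2}$. We claim that
\begin{equation}\label{approx}
\|\tilde a_s\|^2\le(Ck\alpha)^s/s!\qquad\text{and}\qquad\|a-\tilde a\|\le e^{-ck}.
\end{equation}
The first bound follows from (\ref{fnorm}) and Bessel's inequality. For the second, the terms with $s>m$ are covered by Lemma \ref{large}(ii), because
$$
\|a_s\|^2\le\binom ks(k)_sn_1^{-s}\,\ex L_s^2\qquad\text{and}\qquad\ex L_s^2\le\|L_s\|_\infty .
$$
Now let $s\le m=o(k)$ and $|\tau|>1$, so that $\psi(\tau)\ge c|\tau|$. If $y\le2$, then $\psi(\tau)\ge cd(y-1)^2$. If $y\ge2$, then $\psi(\tau)\ge cd\log y$, while (\ref{fnorm}) on the circle $|y|=2$ and the degree bound give $\|f_{s,y}\|_2\le C^se^{9ps^2}y^{ds/2}$. In both cases $\|f_{s,y}\|_2\le e^{k\psi(\tau)/2}$. So the part of (\ref{mix}) with $|\tau|>1$ has $L^2$ norm at most $e^{-ck}$. Since $\sum_sk^{2s}/(s!\,n_1^s)=e^{k\alpha}=e^{o(k)}$, the claim follows.

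\medskip
{\bf Step 3. Inverting $\tilde a$.}
For $1\le j\le m$, let $h_{j,y}(F)=k^j\hat f_y(F)$ if $F$ is connected with $j$ vertices, and $h_{j,y}(F)=0$ otherwise. Suppose that $|y-1|\le4/\sqrt d$. Let $S_j=\sum|\hat f_y(F)|^2$, summed over connected $F$ on $[j]$, and let $r=\lfloor k/(10j)\rfloor$. Apply Bessel's inequality and (\ref{fnorm}) to the multigraphs on $[jr]$ with $r$ components of order $j$. This gives
$$
\frac{(jr)!}{r!\,j!^r}\,S_j^r\le C^{jr}.
$$
Since $jr\ge k/20$, we deduce that $S_j/j!\le k(C/k)^j$, that is, $\|h_{j,y}\|^2\le k(C\alpha)^j$. Expand the polynomial
$$
t^jh_{j,y}=\sum_l\Pi_{jl}(t,y)\,h^{jl},\qquad \Pi_{jl}(t,y)=(t/2)^j\big(\sqrt d\,(y-1)/2\big)^l .
$$
Each $h^{jl}$ is supported on connected multigraphs with $j$ vertices, and Cauchy's estimate gives
\begin{equation}\label{hjl}
\|h^{jl}\|\le2^{-l}\sqrt k\,(C\alpha)^{j/2}.
\end{equation}
Now consider the following entire function of finitely many variables $\xi_{jl}$:
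$$
Z(\xi)=\int\ex_y\Big[\exp\Big(\sum_{j,l}\xi_{jl}\Pi_{jl}(t,y)\Big);|\tau|\le1\Big]\,d\omega_k(t).
$$
In our algebra, $\exp(\sum_jt^jh_{j,y})$ takes the value $(kt)^{v(F)}\hat f_y(F)$ whenever $v(F)\le m$, by multiplicativity. So substituting $\xi_{jl}=h^{jl}$ in the Taylor series of $Z$ gives $\tilde a$ on these $F$. Define $b$ by making the same substitution in the Taylor series of $1/Z$, and setting $b_s=0$ for $s>m$. Only monomials of degree at most $m$ are involved, and
\begin{equation}\label{inv}
(\tilde a*b-{\bf 1})_s=0\qquad(s\le m).
\end{equation}

\begin{lemma}\label{zero}
If $\sum|\xi_{jl}|\le m$, then $|Z(\xi)|\ge e^{-Cm}$.
\end{lemma}

\proof
Up to a positive factor of order $k$, $Z(\xi)$ is the integral of $e^{-k\Phi}$ over the rectangle $|\varphi|\le\pi$, $|\tau|\le1$, where
$$
\Phi(\varphi,\tau)=1+\im\varphi-e^{\im\varphi}+\psi(\tau)-\frac1k\sum\xi_{jl}\Pi_{jl}(e^{\im\varphi},y).
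$$
On a small fixed complex neighbourhood of the rectangle we have $|\Pi_{jl}|\le1$, so the last term is $O(m/k)=o(1)$ there. Hence $\Phi$ converges uniformly, together with its derivatives, to $\Phi_0=1+\im\varphi-e^{\im\varphi}+\tau^2/4$. The origin is a critical point of $\Phi_0$ with Hessian ${\rm diag}(1,1/2)$, and ${\rm Re}\,\Phi_0(w)\ge c|w|^2$ on the rectangle. Since $\psi(0)=\psi'(0)=0$, the function $\Phi$ has a critical point $w^*=O(m/k)$, and $\Phi(w^*)=O(m/k)$.

Translate the rectangle by $w^*$, one variable at a time. By Cauchy's theorem the integral changes by $O(e^{-ck})$, because ${\rm Re}\,\Phi\ge c$ near the boundary. On the translated rectangle, ${\rm Re}\,(\Phi(w^*+w)-\Phi(w^*))\ge c|w|^2$. Rescale $w$ by $\sqrt k$ and apply dominated convergence. The integral is asymptotic to $2\sqrt2\,\pi k^{-1}e^{-k\Phi(w^*)}$, which proves the lemma.
\qed

Consider a monomial $\prod\xi_{jl}^{r_{jl}}$ of total degree $r$. Cauchy's estimate with radii $mr_{jl}/r$ bounds its coefficient in $1/Z$ by $e^{Cm}(e/m)^r\,r!/\prod r_{jl}!$. Put $R=\alpha^{-1/4}$, which tends to infinity. By (\ref{hjl}),
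$$
M:=\sum_{j,l}R^j\|h^{jl}\|=O(\sqrt k\,\alpha^{1/4})=o(\sqrt m).
$$
Inequality (\ref{CS}) applies with $K=r!$ to a product of $r$ functions supported on connected multigraphs. Hence
$$
R^s\|b_s\|\le e^{Cm}\sum_{r\le m}\sqrt{r!}\,(eM/m)^r\le2e^{Cm}.
$$
Also $R^s\|\tilde a_s\|\le e^{Ck\alpha R^2}\le e^m$ by (\ref{approx}). From (\ref{inv}) and (\ref{CS}) we obtain
$$
\|\tilde a*b-{\bf 1}\|\le\sum_{s,s'\le m<s+s'}2^m\|\tilde a_s\|\,\|b_{s'}\|\le e^{O(m)}R^{-m}\le e^{-m}.
$$
Finally, apply (\ref{CS}) with $K=\sum_{s\le m}\binom{k+m}s=e^{o(k)}$. Together with (\ref{approx}) and $\|b\|\le e^{O(m)}$, it gives $\|(a-\tilde a)*b\|\le e^{-ck}$. Lemma \ref{signed} now proves Proposition \ref{sparse}, and with it Theorem \ref{all}.
\qed

\section{Proof of the key lemma}

We return to simple graphs and use a standard exchange operation. For two vertices $z,z'$, consider the set of other vertices adjacent to exactly one of them. We may redistribute this set between $z$ and $z'$ without changing the degree of any other vertex. We call this \emph{resplitting} $z,z'$. For example, group graphs by everything except the split. Unimodality of the binomial coefficients then shows that moving a unit of degree from $z$ to $z'$, when $\deg z\ge\deg z'+2$, does not decrease the number of graphs. So among degree sequences with a given sum, one whose entries differ by at most one has the most realizations.

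\medskip
\noindent{\bf Proof of Lemma \ref{key}(i).}
We may assume that $s\ge1$ and that $H$ has maximum degree at most $d$. Replacing $p$ by $\lambda=d/(k-1)$ changes $L_s(H)$ by the factor
$$
(p/\lambda)^{e(H)}\big(q/(1-\lambda)\big)^{\binom s2-e(H)}=e^{O(s)},
$$
so we may take $p=\lambda$. Then $P_{k,d}\asymp\beta(k-1,d)^k$ and $\beta(k-1,d)\asymp d^{-1/2}$.

Put $j=k-s$. The vertices of $[s]$ receive the right degrees with probability at most $\rho_j^s\le(C/\sqrt d)^s$. Given this, the other $j$ vertices must span a graph with a prescribed degree sequence, whose average $\bar d$ lies in $[d(1-s/j),d]$. By the observation above, Theorem \ref{count} and log-concavity of the binomial coefficients, this has probability at most $C\beta(j-1,\bar d)^j$.

Now $\beta(N,y)=\varsigma(N)/(\varsigma(y)\varsigma(N-y))$, where $\varsigma(y)=\Gamma(y+1)e^yy^{-y}$ satisfies $(\log\varsigma)'(y)=O(1/y)$. Passing from $(k-1,d)$ to $(j-1,\bar d)$ changes each of the three arguments by a factor $1+O(s/k)$. Hence $\beta(j-1,\bar d)=\beta(k-1,d)e^{O(s/k)}$, and $L_s(H)\le C^s$.
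\qed

For part (ii), let $I=[i]$, $J=[k]\setminus I$ and $j=k-i$. For a graph $H$ on $I$, let $\mathcal R(H)$ be the set of $d$-regular graphs on $[k]$ that induce $H$. Put $\delta_v=\deg_H(v)-p(i-1)$, and let $\bar\delta$ be the average of the $\delta_v$. For distinct $u,x\in I$, set
$$
\Xi=\Xi_{ux}(H)=|\delta_u|+|\delta_x|+|\bar\delta|+\sqrt{ip}.
$$
Then $1\le\Xi=O(i)=o(d)$, and adding the edge $ux$ changes $\Xi$ by at most a constant factor. Given a graph on $[k]$ and a vertex $w\in J$, let $S$ count the vertices of $J\setminus\{w\}$ adjacent to $u$ but not to $w$. Let $T$ count those adjacent to $w$ but not to $u$.

\begin{lemma}\label{ST}
Suppose that $\mathcal R(H)$ is nonempty, and choose a member uniformly. Then choose $w$ uniformly from the neighbours of $x$ in $J$, or uniformly from its non-neighbours in $J$. In either case, $\ex|S-T|=O(\Xi)$ and $\pr[\min(S,T)<d/4]=O(1/d)$.
\end{lemma}

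\proof
For $z\in J$, let $D_z$ be the number of neighbours of $z$ in $I$. The average of these numbers is $\bar D=ip+O(1+|\bar\delta|)$, and $S-T=D_w-\deg_H(u)+O(1)$.

Independently choose a neighbour $z$ and a non-neighbour $z'$ of $x$ in $J$. Condition on $z,z'$ and on everything except their split. The split is then uniform among the equal splits that give $x$ to $z$. So $D_z-D_{z'}$ is an affine function of a hypergeometric variable, with conditional mean in $[0,1]$ and conditional variance at most $D_z+D_{z'}$. Thus
$$
\ex(D_z-D_{z'})^2\le1+2\,\ex D_{z'}+\ex|D_z-D_{z'}|.
$$
Since $\ex D_{z'}\le id/(j-d)=O(ip)$, the left side is $O(ip)$. Given the graph, $D_z$ and $D_{z'}$ are independent and $\bar D$ lies between their means. Therefore $\ex(D_z-\bar D)^2$ and $\ex(D_{z'}-\bar D)^2$ are also $O(ip)$. This proves the first assertion.

For the second, condition on $w$, $N(u)$ and $N(w)\cap I$. By symmetry, the probability that $N(w)\cap J$ equals a given set of the right size depends only on the size $t$ of its intersection with $N(u)$. We claim that this probability does not increase with $t$. Take $z,z'\in J\setminus\{w\}$, with $z$ adjacent to both $u$ and $w$, and $z'$ to neither. Resplit $z,z'$, and let $2\sigma$ be the size of the set being split. There are $\binom{2\sigma-2}{\sigma-2}$ equal splits that give both $u$ and $w$ to $z$. There are $\binom{2\sigma-2}{\sigma-1}$, which is more, that give $u$ to $z$ and $w$ to $z'$. The claim follows.

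So $t$ is stochastically dominated by a hypergeometric variable with mean and variance at most $d^2/(j-1)\le(1/2+o(1))d$. As $\min(S,T)\ge d-i-1-t$, Chebyshev's inequality completes the proof.
\qed

\begin{lemma}\label{edge}
$L_i$ is everywhere positive. If $ux\notin E(H)$, then $L_i(H+ux)/L_i(H)=e^{O(\Xi/d)}$.
\end{lemma}

\proof
Let $\mathcal P$ be the set of pairs consisting of a graph in $\mathcal R(H)$ and a neighbour $w\in J$ of $x$. Let $\mathcal P^+$ be the set of pairs consisting of a graph in $\mathcal R(H+ux)$ and a non-neighbour $w\in J$ of $x$. With $d_x=d-\deg_H(x)=pj-\delta_x+O(1)$, we have
$$
|\mathcal P|=d_x\,|\mathcal R(H)|,\qquad|\mathcal P^+|=(j-d_x+1)\,|\mathcal R(H+ux)| .
$$
Given a member of $\mathcal P$, choose one of the vertices $y$ counted by $S$, and replace the edges $wx,uy$ by $ux,wy$. The result is a member of $\mathcal P^+$ with parameters $(S-1,T+1)$. Each member of $\mathcal P^+$ with these parameters arises in exactly $T+1$ ways. Consequently
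$$
|\mathcal P^+|\ge\sum_{\mathcal P}\frac S{T+1},\qquad|\mathcal P|\ge\sum_{\mathcal P^+}\frac T{S+1}.
$$
By Lemma \ref{ST}, the average term in each nonempty sum is at least $1-O(\Xi/d)=1-o(1)$. So one of $\mathcal R(H)$ and $\mathcal R(H+ux)$ is nonempty only if both are. It follows that every $\mathcal R(H)$ is nonempty, and
$$
\frac{L_i(H+ux)}{L_i(H)}=\frac qp\cdot\frac{d_x}{j-d_x+1}\cdot\frac{|\mathcal P^+|}{|\mathcal P|}=e^{O(\Xi/d)}.\eqno\Box
$$

\noindent{\bf Proof of Lemma \ref{key}(ii).}
By Jensen's inequality it suffices to treat $s=i$. We use Herbst's entropy argument. Fix $r$. For $1\le t\le r$, let $\pr_t$ be the law whose density with respect to $G(i,p)$ is proportional to $L_i^t$. All norms below are taken under $\pr_t$. By symmetry, $\xi=\|\Xi_{ux}\|_2$ does not depend on $u,x$.

By Lemma \ref{edge}, the conditional probability of the edge $ux$, given all other pairs, is $p(1+O(\Xi_{ux}/d))$. Expose the pairs in any order, and let $\pi_e$ be the conditional probability of $e$ given the earlier pairs. Then $\pi_e\le2p$ and $\|\pi_e-p\|_2=O(p\xi/d)$. Start with the pairs at $u$, and write $\delta_u$ as a martingale plus $\sum_{e\ni u}(\pi_e-p)$. This gives
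$$
\|\delta_u\|_2\le\sqrt{2ip}+O(ip\,\xi/d).
$$
Since $\xi\le3\|\delta_u\|_2+\sqrt{ip}$ and $ip=o(d)$, we conclude that $\xi=O(\sqrt{ip})$. By the chain rule, the relative entropy of $\pr_t$ with respect to $G(i,p)$ is at most
$$
\sum_e\frac{\|\pi_e-p\|_2^2}{pq}=O(i^3p^2/d^2)=O(i^3/k^2).
$$
This relative entropy equals $t^2\frac{d}{dt}\big(t^{-1}\log\ex L_i^t\big)$. Integrating from $t=1$, where $\ex L_i=1$, gives $\log\ex L_i^r=O(i^3/k^2)=o(1)$. So all fixed moments of $L_i$ tend to 1, and the lemma follows.
\qed

\section{Concluding remarks}

The lower bound in \cite{KSW} produces a $(k-1)/2$-regular subgraph of a prescribed order $k$, and we obtain the exact range for this as well. Let $k\to\infty$ with $k\equiv1\pmod4$. Then $G(n,1/2)$ contains such an induced subgraph \whp\ if and only if $\kappa-k\to\infty$. Indeed, their expected number tends to infinity precisely under this condition. One then applies Proposition \ref{poi} to the single pair $(k,(k-1)/2)$, after reducing $n$ as in the proof of Theorem \ref{poisson}.

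Two questions about $G(n,p)$ are left open. For $p=O(n^{-1/4})$ we have determined only the first-order term of $\reg(G(n,p))$. The proof of Theorem \ref{poisson}(ii) suggests that the variance of the degrees of $G(n,p)$ governs the fluctuations when $p=o(n^{-1/4})$, but we have not proved a limit law there. We also do not know the asymptotic value when $np$ is constant. The formula of Theorem \ref{all} cannot hold throughout that range, since it exceeds $n$ for small $np$.

\end{document}
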